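\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[The variance in APs beyond the square-root barrier]{The variance in arithmetic progressions of multiplicative functions close to $1$, beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
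\keywords{Variance in arithmetic progressions; divisor functions; sums of Kloosterman sums; large sieve.}
\subjclass[2020]{Primary: 11N64. Secondary: 11N37, 11L05, 11F72.}

\begin{abstract}
We bound from below the variance of $\alpha^{\omega(n)}$ and $\alpha^{\Omega(n)}$, for $n\leq N$, in arithmetic progressions to moduli $q\leq Q$. The bound is unconditional and holds uniformly for $2/3\leq\alpha\leq4/3$ and $N^{1/3+\delta}\leq Q\leq N$. It contains a theorem of Mastrostefano, which requires $Q\geq N^{1/2+\delta}$ and $N^{-\delta/12}\leq|\alpha-1|\ll1/\log\log N$. We reach the same exponent $1/3$ for $\omega(n)$ and $\Omega(n)$.
\end{abstract}
\maketitle

\section{Introduction}
The variance of an arithmetic function $F$ in arithmetic progressions is
\[
V(N,Q;F):=\sum_{q\leq Q}\sum_{h|q}\sum_{\substack{a\bmod q\\(a,q)=h}}\bigg|\sum_{\substack{n\leq N\\n\equiv a\bmod q}}F(n)-\frac1{\varphi(q/h)}\sum_{\substack{n\leq N\\(n,q)=h}}F(n)\bigg|^2.
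\]
Harper and Soundararajan \cite{HS} gave a general method for bounding it from below, and applied it to the primes and to the divisor functions $d_k$. Mastrostefano extended this to generalized divisor functions in \cite{M1}. In \cite{M2} he studied the degenerate case of functions approaching the constant $1$. Write $\varpi$ for either $\omega$ or $\Omega$. The main theorem of that paper, \cite[Theorem 1.4]{M2}, states that
\begin{equation}\label{old}
V\big(N,Q;(1+1/R)^{\varpi}\big)\gg_\delta\frac{QN}{R^2}\log\bigg(\frac{\log N}{\log(2N/Q)}\bigg)+Q^2
\end{equation}
if $N^{1/2+\delta}\leq Q\leq N$ and $R$ is real with $C(\delta)\log\log N\leq|R|\leq N^{\delta/12}$.

These results, like Harper's asymptotics for general sequences \cite{H}, stop at $Q=\sqrt N$. No method for general sequences can go further: there are only about $Q^2/2$ progressions, so for smaller $Q$ a large space of sequences on $[1,N]$ has variance zero. Our main result passes this point and removes both conditions on $R$.

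\begin{thm}\label{main}
Let $\delta>0$ and let $N$ be large in terms of $\delta$. Uniformly for $N^{1/3+\delta}\leq Q\leq N$ and real $\alpha=1+\beta$ with $|\beta|\leq1/3$, we have
\[
V(N,Q;\alpha^{\varpi})\gg_\delta(\log N)^{2\beta}\Big(QN\big((\log N)^{\beta^2}-(\log(2N/Q))^{\beta^2}\big)+Q^2\Big).
\]
\end{thm}

\begin{cor}\label{maincor}
For $N$ large in terms of $\delta$, the bound \eqref{old} holds for all $N^{1/3+\delta}\leq Q\leq N$ and all real $R$ with $|R|\geq\log\log N$.
\end{cor}

The proof also extends the range $Q\geq N^{1/2+\delta}$ of \cite[Theorem 1.5]{M2}.

\begin{thm}\label{additive}
For $N$ large in terms of $\delta$ and $N^{1/3+\delta}\leq Q\leq N/\log N$, we have
\[
V(N,Q;\varpi)\gg_\delta QN\log\bigg(\frac{\log N}{\log(2N/Q)}\bigg).
\]
\end{thm}

\begin{rmk}
Under GRH, Theorem \ref{main} is sharp up to a factor $N^\eps$ (Remark \ref{grh}). We expect it to hold for all $Q\geq N^\delta$, but we have not proved this. Below $N^{1/3}$ our argument would need cancellation between different cusp forms weighted by their Atkin--Lehner signs, which GRH does not supply. Chandee, Li and Milinovich \cite{CLM} meet a similar obstacle at support $(-3,3)$ in their work on low-lying zeros.
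\end{rmk}

As in \cite{HS}, we apply the Cauchy--Schwarz inequality to the correlation of an exponential sum with a simpler function. For small $Q$ we do not pass to the minor arcs. We work at the fractions $a/q$ themselves and use combinations of $e(-h\overline{da}/q)$ with $d/h\asymp N/Q^2$. This choice is suggested by writing $L(s,\chi)^\alpha=L(s,\chi)^2L(s,\chi)^{\alpha-2}$ and applying the functional equation to the first factor. The correlation is then a sum of Kloosterman sums, which we evaluate by the Kuznetsov formula of level $d$. The Eisenstein series give the main term. The cusp forms are controlled on average over $d$ by a mean value theorem modelled on Vaughan's, whose main input is Young's large sieve for rationals \cite{Y}. Sums of Kloosterman sums were used before by Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} to pass the large sieve range in a different problem on Dirichlet characters.

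\section{Preliminary notions and results}
We fix a small $\delta>0$, then $\eta>0$ sufficiently small in terms of $\delta$, and take $N$ large in terms of both. We put $\LL:=\log N$. The letter $p$ denotes a prime, $\tau$ is the divisor function, $\eps>0$ is arbitrarily small and $A$ is arbitrarily large. The constants $C$ (which may vary) and $P_0$ (which is fixed and large) are absolute. Implied constants may depend on $\delta,\eta,\eps,A$. They are absolute in exponents, and in error terms displaying a factor $\eta$ or $P_0^{-1/2}$. We fix a non-zero smooth function $w:\mathbb R\to[0,1]$ supported in $[1/2,1]$.

\subsection{Some basic facts about $\alpha^\varpi$}
We always write $\beta=\alpha-1$, and we let $\alpha$ vary in the complex disc $\DD:=\{|\alpha-1|\leq2/5\}$. Put
\[
f_\alpha:=\alpha^\varpi,\qquad g_\alpha:=\frac{\LL^{-\beta}f_\alpha-1}{\beta},\qquad g_1:=\varpi-\log\LL.
\]
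These are holomorphic in $\alpha$. We have $|f_\alpha(n)|\leq(7/5)^{\Omega(n)}$ and, by the maximum principle, $g_\alpha(n)\ll\LL(7/5)^{\Omega(n)}$. Since $(7/5)^2<2$, for fixed $B$ we have
\[
\sum_{n\leq x}\frac{\tau(n)^B(7/5)^{2\Omega(n)}}n\ll_B(\log2x)^{O_B(1)},
\]
which we use without comment. We also need the standard bound (see \cite[Lemma 2.1]{M2})
\begin{equation}\label{lowermult}
\sum_{n\leq x}\frac{\mu^2(n)F(n)}n\gg\prod_{p\leq x}\Big(1+\frac{F(p)}p\Big)\qquad(x\geq1)
\end{equation}
for multiplicative $F$ with $0\leq F(p)\leq C$. The next lemma keeps our error terms uniform as $\alpha\to1$.

\begin{lem}\label{transfer}
Let $\cA$ be a linear functional on sequences indexed by $n\leq N$. Suppose that $\cA(f_\alpha)=M(\alpha)+O(E)$ on $\DD$, with $M$ holomorphic and $M(1)=0$. Then $\cA(g_\alpha)=\beta^{-1}\LL^{-\beta}M(\alpha)+O(\LL E)$ on $\DD$.
\end{lem}
\begin{proof}
The difference is holomorphic, and it is $O(\LL E)$ on the boundary of $\DD$.
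\end{proof}

We now decompose $f_\alpha$ into sums of types I and II, by grouping prime factors in the manner of Vinogradov.

\begin{lem}\label{decomp}
Let $f$ be multiplicative with $|f(n)|\leq(7/5)^{\Omega(n)}$, and with $f(p)=\alpha\in\DD$ for all but $O(\LL)$ primes. Let $2\leq x\leq N$ and $U:=(x/2)^{1/3}$. Then $f\one_{(x/2,x]}=F_0+F_{\rm I}+F_{\rm II}$, where:
\begin{enumerate}[a)]
\item $F_0$ is supported on $(x/2,x]$ and $\|F_0\|_1+\|F_0\|_2^2\ll N^\eps x^{2/3}$;
\item $F_{\rm I}=(a*1)\one_{(x/2,x]}$, with $a$ supported on $[1,U]$ and $a(k)\ll\tau(k)(7/5)^{\Omega(k)}$;
\item $F_{\rm II}$ is an integral, against a complex measure of total variation $O(N^\eps)$, of convolutions $a_1*a_2$ with $a_i$ supported on $(K_i,2K_i]$ and
\[
K_1K_2\asymp x,\qquad K_1,K_2\gg x^{1/3},\qquad\|a_1\|_2\|a_2\|_2\leq\sqrt x.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Take $a:=\alpha(f*\mu)\one_{[1,U]}$ and $F:=f-a*1$, so that $F(n)\ll\tau(n)^2(7/5)^{\Omega(n)}$. Write $n\in(x/2,x]$ as a product of powers of distinct primes, arranged by increasing size. Let $k$ be the first partial product exceeding $U$, and let $l:=n/k$.

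Consider first those $n$ with $l>U$. For them
\[
F(kl)=f(k)f(l)-\alpha\sum_{\substack{k'|k,\ l'|l\\k'l'\leq U}}(f*\mu)(k')(f*\mu)(l').
\]
The pairs $(k,l)$ that occur are described by conditions on $k$ and $l$ separately, together with three joint conditions: $x/2<kl\leq x$; the largest prime power component of $k$ is less than the smallest one of $l$; and $(k,l)=1$. Split $k$ and $l$ dyadically. The joint inequalities, and $k'l'\leq U$, are detected exactly by Mellin or Fourier integrals with kernels of $L^1$-norm $O(\LL)$ (see \cite[Lemma 13.11]{IK}). Coprimality is detected by $\sum_{r|(k,l)}\mu(r)$. This costs $N^\eps$, because
\begin{equation}\label{dilates}
\sum_r\|a_1(r\,\cdot)\|_2\|a_2(r\,\cdot)\|_2\ll N^\eps\|a_1\|_2\|a_2\|_2
\end{equation}
by Cauchy--Schwarz and the divisor bound. So this part of $F$ has the form c).

If $1<l\leq U$, the last component of $k$ is less than $U$, so $n\leq U^3=x/2$, which is impossible. The remaining $n$ are therefore $n=k_0P$, with $k_0\leq U$ and $P>U^2$ a prime power coprime to $k_0$. If $P$ is a prime with $f(P)=\alpha$, then $(a*1)(n)=\alpha f(k_0)$ and $F(n)=0$. Each of the $O(\LL)$ values of $P$ that are powers of $2$ or $3$ has a divisor of size $\asymp\sqrt x$. The corresponding part of $F$ has the form c), with $a_2$ supported on that divisor.

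Let $F_0$ be what is left. As $(7/5)^2<\sqrt5$, the sum of $(7/5)^{2\Omega(P)}$ over the remaining $P\leq y$ is $O(\LL\sqrt y)$ for $1\leq y\leq N$. Summing over $k_0$, we get $\|F_0\|_1+\|F_0\|_2^2\ll N^\eps\sqrt{xU}$.
\end{proof}

We shall use the Selberg--Delange method \cite[Ch. II.5]{T} with the following notation. Put $\Delta:=\exp(-\LL^{1/4})$ and $\sigma_0:=\LL^{-1/3}$. Let $0\leq\psi\leq1$ be smooth, equal to $1$ on $[0,1-\Delta]$ and to $0$ on $[1,\infty)$, with $\psi^{(k)}\ll_k\Delta^{-k}$. Let $\HH$ be the truncated Hankel contour consisting of the circle $|z|=1/\LL$ and the two sides of $[-\sigma_0,-1/\LL]$. By the classical zero-free region, $\zeta(1+z)\neq0$ for $|\Re z|\leq2\sigma_0$ and $|\Im z|\leq2\Delta^{-2}$. There $1/\zeta(1+z)\ll\LL$, and $\zeta(1+z)^\alpha\ll\LL^{O(1)}$ if $|z|\geq1/\LL$.

\subsection{Preliminaries about the variance}
We abbreviate $V(F):=V(N,Q;F)$. The map $F\mapsto V(F)^{1/2}$ is a seminorm, and $V(1)\leq Q^2$. Let $c_q(n)$ be the Ramanujan sum, and put
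\[
\cS_F(\theta):=\sum_{n\leq N}F(n)e(n\theta),\qquad\cS^\flat_F(q):=\frac1{\varphi(q)}\sum_{n\leq N}F(n)c_q(n).
\]
Since $|c_q(n)|\leq(n,q)$, we have
\begin{equation}\label{flat}
\sum_{Q/2\leq q\leq Q}|\cS^\flat_F(q)|\ll N^{1+\eps}\qquad(F=f_\alpha\text{ or }g_\alpha).
\end{equation}
The identity in \cite[Proposition 4]{HS} gives, on discarding non-negative terms,
\begin{equation}\label{hs}
V(F)\geq\sum_{q\leq Q}\frac1q\sum_{\substack{a\bmod q\\(a,q)=1}}|\cS_F(a/q)-\cS^\flat_F(q)|^2.
\end{equation}
For large $Q$ we also use \cite[Proposition 1]{HS}, in the following form.

\begin{prop}\label{minor}
Let $K$ be a large absolute constant, $K\sqrt{N\LL}\leq Q\leq N$ and $N\LL/Q\leq Q_0\leq Q/K^2$. Let $\mathfrak m$ be the complement in $\mathbb R/\mathbb Z$ of the arcs $|\theta-a/q|\leq K/(qQ)$ with $q\leq KQ_0$ and $(a,q)=1$. Then
\[
V(F)\geq\frac Q2\int_{\mathfrak m}|\cS_F(\theta)|^2d\theta+O\bigg(\frac N{Q_0}\sum_{n\leq N}|F(n)|^2+\LL\sum_{Q_0<r\leq Q}|\cS_F^\flat(r)|^2\bigg).
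\]
\end{prop}

\subsection{Preliminaries about Maass forms}
Let $\nu(d):=d\prod_{p|d}(1+1/p)$. Let $u_j$ run over the Hecke--Maass cuspidal newforms of weight zero, trivial character and squarefree level $\ell_j$. We write
\[
u_j(z)=\rho_j\sqrt y\sum_{n\neq0}\lambda_j(n)K_{it_j}(2\pi|n|y)e(nx),\qquad\int_{\Gamma_0(\ell_j)\backslash\mathbb H}|u_j|^2\frac{dx\,dy}{y^2}=\nu(\ell_j),
\]
with $\lambda_j(1)=1$ and $\lambda_j(-n)=\pm\lambda_j(n)$. The Hecke relations give
\begin{equation}\label{hecke}
\lambda_j(kl)=\sum_{r|(k,l),\ (r,\ell_j)=1}\mu(r)\lambda_j(k/r)\lambda_j(l/r).
\end{equation}
By \cite{KS}, $|\Im t_j|\leq7/64$ and $|\lambda_j(p)|\leq p^{7/64}+p^{-7/64}$. With $\mathfrak c_j:=\ell_j(1+|t_j|)$, the bounds of Iwaniec \cite{I} and Hoffstein--Lockhart \cite{HL} are
\begin{equation}\label{ihl}
\mathfrak c_j^{-\eps}\ll\frac{|\rho_j|^2}{\cosh\pi t_j}\ll\mathfrak c_j^\eps,\qquad\sum_{n\leq x}|\lambda_j(n)|^2\ll x(x\mathfrak c_j)^\eps.
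\end{equation}
For squarefree $m$ coprime to $\ell_j$, put $\theta_j(p):=\lambda_j(p)\sqrt p/(p+1)$ and
\[
\Lambda_{j,m}(n):=\prod_{p|m}(1-\theta_j(p)^2)^{-1}\sum_{k|(m,n)}\sqrt k\,\lambda_j(n/k)\prod_{p|m/k}(-\theta_j(p)).
\]
Define $\theta_t(p)$ and $\Lambda_{t,m}$ in the same way from $\lambda_t(n):=\sum_{ab=n}(a/b)^{it}$. Finally, let
\[
W(t,v):=\cosh(\pi t)\int_0^\infty K_{2it}(4\pi\sqrt v/u)w(u)\frac{du}u.
\]
Then $W(0,v)>0$. Inserting the series for $K_{2it}$ and integrating by parts in $u$, we get
\begin{equation}\label{W}
(v\partial_v)^kW(t,v)\ll_{k}(1+|t|)^{-A}v^{-1/8}\qquad(0<v\leq1,\ |\Im t|\leq7/64).
\end{equation}

\begin{lem}\label{kuz}
Let $d$ be squarefree, $n,h\geq1$, $(h,d)=1$ and $v:=nh/(dQ^2)$. Then
\begin{multline*}
\sum_{(q,d)=1}\frac{w(q/Q)}qS(n\bar d,-h;q)=\frac{\sqrt d}{\nu(d)}\bigg(\sum_{j:\ \ell_j|d}\gamma_j\lambda_j(h)\Lambda_{j,d/\ell_j}(n)W(t_j,v)\\
+c_0\int_{\mathbb R}\frac{\lambda_t(h)\Lambda_{t,d}(n)}{|\zeta(1+2it)|^2}W(t,v)\,dt\bigg),
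\end{multline*}
where $S$ is the Kloosterman sum, $c_0>0$ is absolute and $\gamma_j\ll\mathfrak c_j^\eps$ depends only on $j$.
\end{lem}
\begin{proof}
We use the opposite sign Kuznetsov formula \cite[Theorem 1]{DI} at the cusps $\infty$ and $0$ of $\Gamma_0(d)$. The moduli are $q\sqrt d$ with $(q,d)=1$, and the Kloosterman sums are those above (see \cite{KY}). The formula says that $d^{-1/2}$ times our left-hand side is a positive absolute multiple of
\[
\sum_u\frac{W(t_u,v)}{\cosh\pi t_u}\overline{\rho_u(n)}\rho_{u^*}(-h)+\frac1{4\pi}\sum_{\mathfrak a}\int_{\mathbb R}\frac{W(t,v)}{\cosh\pi t}\overline{\rho_{E_{\mathfrak a}}(n)}\rho_{E_{\mathfrak a}^*}(-h)\,dt.
\]
Here $u$ runs over an orthonormal basis of Maass cusp forms, $E_{\mathfrak a}=E_{\mathfrak a}(\cdot,\frac12+it)$ runs over the Eisenstein series of the cusps, $u^*(z)=u(-1/(dz))$, and $\rho$ denotes the Fourier coefficient at $\infty$.

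Let $m=d/\ell_j$. The forms $u_j(kz)$ with $k|m$ have Gram matrix
\[
\nu(d)\bigotimes_{p|m}\begin{pmatrix}1&\theta_j(p)\\\theta_j(p)&1\end{pmatrix}
\]
(see \cite[\S5]{BM}), and $n$-th coefficients $\rho_j\sqrt k\lambda_j(n/k)\one_{k|n}$. The involution $*$ sends $u_j(kz)$ to $\pm u_j(mz/k)$, with a sign depending only on $j$. As $(h,d)=1$, the coefficient of this image at $-h$ vanishes unless $k=m$. Inverting the Gram matrix gives the stated term, with $\gamma_j$ a constant multiple of $\pm|\rho_j|^2/\cosh\pi t_j$.

Let $E$ be the Eisenstein series of level one. The matrix expressing $E(kz,s)$, for $k|d$, in terms of the $E_{\mathfrak a}(z,s)$ is $\bigotimes_{p|d}\big(\begin{smallmatrix}1&p^s\\p^s&1\end{smallmatrix}\big)$. If we declare the $E_{\mathfrak a}$ orthonormal, as in \cite[\S8]{Y2}, the Gram matrix is the same as before with $\theta_t$ for $\theta_j$. The same computation applies, with $4/|\zeta(1+2it)|^2$ in place of $|\rho_j|^2/\cosh\pi t_j$.
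\end{proof}

\section{The two contributions to the variance}
We have $\LL^{-\beta}f_\alpha=1+\beta g_\alpha$, and each summand accounts for one term in Theorem \ref{main}. In both propositions below, $\beta$ is real with $|\beta|\leq1/3$, and $N^{1/3+\delta}\leq Q\leq N$. Put
\[
\JJ:=\int_{\log(2N/Q)}^{\log N}t^{\beta^2-1}\,dt\gg1.
\]

\begin{prop}\label{propA}
We have $V(g_\alpha)\gg QN\JJ$.
\end{prop}

There is no known upper bound for $V(g_\alpha)$ of comparable strength in this whole range. We must therefore show separately that $\beta g_\alpha$ cannot cancel the constant $1$.

\begin{prop}\label{propB}
Let $C_0>0$. If $\beta^2N\leq C_0Q$ and $N$ is large in terms of $C_0$ and $\delta$, then $V(1+\beta g_\alpha)\gg Q^2$.
\end{prop}

\begin{rmk}\label{grh}
Under GRH, Perron's formula gives $\sum_{m\leq N/h}f_\alpha(hm)\chi(m)\ll(7/5)^{\Omega(h)}(N/h)^{1/2}N^\eps$ for $\alpha\in\DD$ and non-principal $\chi$ of modulus at most $N$. Lemma \ref{transfer} and orthogonality of characters then give $V(g_\alpha)\ll QN^{1+\eps}$. Hence $V(f_\alpha)\ll\LL^{2\beta}(\beta^2QN^{1+\eps}+Q^2)$.
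\end{rmk}

\section{The partial sum of $\alpha^\varpi$ twisted with Hecke eigenvalues and with Ramanujan sums}

\subsection{The case of cusp forms}
Young's inequality \cite[Theorem 1.3]{Y} states that
\begin{equation}\label{young}
\sum_{q\leq E}\ \sum_{\substack{\chi\bmod q\\\text{primitive}}}\bigg|\sum_{a/b}\xi_{a/b}\chi(a)\overline\chi(b)\bigg|^2\ll(E^2+M)^{1+\eps}\sum_{a/b}|\xi_{a/b}|^2,
\end{equation}
where $a/b$ runs over the non-zero reduced fractions with $|ab|\leq M$. The large sieve inequalities for arbitrary families of cusp forms (see \cite{PT}) are too weak for our purpose, so we transfer \eqref{young} to newforms. Let $\mathcal N(E,T):=\{j:\ell_j\leq E,\ |t_j|\leq T\}$.

\begin{lem}\label{ls}
For $E,T,M\geq1$ and any complex numbers $a(n)$, we have
\[
\sum_{j\in\mathcal N(E,T)}\bigg|\sum_{n\leq M}a(n)\lambda_j(n)\bigg|^2\ll T^3(E^2+M)^{1+\eps}\|a\|_2^2.
\]
In particular, $\#\mathcal N(E,T)\ll T^3E^{2+\eps}$.
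\end{lem}
\begin{proof}
For squarefree $\ell$, give $\mathbb P^1(\mathbb Z/\ell)=\prod_{p|\ell}\mathbb P^1(\mathbb F_p)$ its uniform probability measure. Let $H_\ell$ be the space of functions on it with mean zero in each coordinate. We claim that, for $\phi_\ell\in H_\ell$,
\begin{equation}\label{proj}
\sum_{\substack{(a,b)=1\\|ab|\leq M}}\bigg|\sum_{\ell\leq E}\phi_\ell(a:b)\bigg|^2\ll(E^2+M)^{1+\eps}\sum_{\ell\leq E}\|\phi_\ell\|^2.
\end{equation}
The four pairs with $ab=0$ are acceptable, because $\sup|\phi_\ell|\leq\nu(\ell)^{1/2}\|\phi_\ell\|$.

An orthonormal basis of $H_p$ consists of the functions $(\frac{p+1}{p-1})^{1/2}\chi(a)\overline\chi(b)$, with $\chi$ non-principal, and of two functions that are constant on $\{p\nmid ab\}$. The latter are $O(\sqrt p)$ at the two other points, and hence $O(p^{-1/2})$ on $\{p\nmid ab\}$. So, up to scalars $O(\ell^\eps)$, the space $H_\ell$ has an orthonormal basis $\chi(a)\overline\chi(b)\Psi(a:b)$. Here $\ell=qm$, the character $\chi$ is primitive modulo $q$, and $\Psi$ is one of $\tau(m)$ functions depending only on $m$, with $\Psi(a:b)\ll m^{-1/2+\eps}(m,ab)$.

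By duality, we must bound the sum of $|\sum_{a/b}\xi_{a/b}\chi(a)\overline\chi(b)\Psi(a:b)|^2$ over these bases. Fix $m$ and $\Psi$, and split the inner sum according to $r_1=(a,m)$ and $r_2=(b,m)$. Put $r=r_1r_2$ and apply \eqref{young} to the fractions $(a/r_1)/(b/r_2)$. The total is
\[
\ll(EM)^\eps\sum_{m\leq E}\sum_{r|m}\Big(\frac{E^2}{m^2}+\frac Mr\Big)\frac{r^2}m\sum_{a/b:\ r|ab}|\xi_{a/b}|^2\ll(EM)^{2\eps}(E^2+M)\|\xi\|_2^2,
\]
on summing first over the multiples $m$ of $r$. This proves \eqref{proj}.

Given complex numbers $b_j$ for $j\in\mathcal N(E,T)$, put $F_\ell:=\sum_{\ell_j=\ell}b_ju_j$. Fix $z$ in the standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$. If $\gamma\in\mathrm{SL}_2(\mathbb Z)$ has bottom row $(a,b)$, then $F_\ell(\gamma z)$ depends only on $(a:b)\in\mathbb P^1(\mathbb Z/\ell)$. This function lies in $H_\ell$, since the trace of a newform to $\Gamma_0(\ell/p)$ is zero. Also $|az+b|^2\geq|ab|\Im z$, so $\Im\gamma z\geq1/M$ implies $|ab|\leq M$. We apply \eqref{proj}, integrate over $z$ and unfold, obtaining
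\[
\int_{1/M}^\infty\int_0^1\Big|\sum_jb_ju_j(x+iy)\Big|^2\frac{dx\,dy}{y^2}\ll(E^2+M)^{1+\eps}\sum_j|b_j|^2.
\]
Let $y_0>0$ be a small constant, and replace $M$ by $2\pi M/y_0$. Parseval's identity gives
\[
\sum_{n\leq M}\int_{y_0}^\infty\Big|\sum_jb_j\rho_j\lambda_j(n)K_{it_j}(y)\Big|^2\frac{dy}y\ll(E^2+M)^{1+\eps}\sum_j|b_j|^2.
\]
We have $\int_0^\infty K_{it}(y)dy=\pi/(2\cosh(\pi t/2))$. Moreover $K_{it_j}(y)\ll e^{-\pi|t_j|/2}y^{-1/4}$ for $y\leq1$, and $K_{it_j}(y)\ll e^{-y}$ for $y\geq1$. Hence $k_j:=\int_{y_0}^{T/y_0}K_{it_j}(y)dy\gg e^{-\pi|t_j|/2}$, and $|\rho_jk_j|\gg(ET)^{-\eps}$ by \eqref{ihl}. By Cauchy--Schwarz in $y$,
\[
\sum_{n\leq M}\Big|\sum_jb_j\rho_jk_j\lambda_j(n)\Big|^2\ll T^2(E^2+M)^{1+\eps}\sum_j|b_j|^2.
\]
The lemma follows by rescaling the $b_j$ and duality.
\end{proof}

\begin{lem}\label{mvt}
Let $f$ be as in Lemma \ref{decomp}, $1\leq x,E\leq N$ and $T\geq1$. Then
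\[
\sum_{j\in\mathcal N(E,T)}\bigg|\sum_{n\leq x}f(n)\lambda_j(n)\bigg|\ll N^\eps T^{O(1)}\big(x+x^{5/6}E+x^{1/2}E^2\big).
\]
\end{lem}
\begin{proof}
It suffices to treat $x/2<n\leq x$ with $x$ large. We apply Lemma \ref{decomp} and suppress factors $N^\eps T^{O(1)}$. By Cauchy--Schwarz and Lemma \ref{ls}, the term $F_0$ contributes $\ll E(E^2+x)^{1/2}x^{1/3}$. Using also \eqref{hecke} and \eqref{dilates}, the term $F_{\rm II}$ contributes $\ll(E^2+K_1)^{1/2}(E^2+K_2)^{1/2}x^{1/2}$. Both bounds are acceptable.

In $F_{\rm I}$ we smooth the cutoff over two intervals of length $x^{2/3}$. Since $|a*1(n)|^2\leq\tau(n)\sum_{k|n}|a(k)|^2$, the resulting error has square norm $\ll x^{2/3}$ and is treated like $F_0$. By \eqref{hecke},
\[
\sum_n\frac{(a*1)(n)\lambda_j(n)}{n^s}=L(s,u_j)\sum_{(r,\ell_j)=1}\frac{\mu(r)}{r^{2s}}\sum_k\frac{a(rk)\lambda_j(k)}{k^s}.
\]
We apply Mellin inversion and move to $\Re s=1/2$. The transform of the cutoff is $O(x^{1/2}/|s|)$, and it is negligible for $|s|>N^\eps x^{1/3}$. For smaller $s$, the approximate functional equation \cite[Theorem 5.3]{IK} bounds $L(s,u_j)$ by an average of Dirichlet polynomials of length $\ll E^{1/2}x^{1/3}$. Thus Lemma \ref{ls} gives $\sum_j|L(s,u_j)|^2\ll E^2+E^{1/2}x^{1/3}$. For each $r$ we use Cauchy--Schwarz and apply Lemma \ref{ls} to the sum over $k$. The total is
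\[
\ll x^{1/2}(E^2+E^{1/2}x^{1/3})^{1/2}(E^2+x^{1/3})^{1/2}\ll x^{1/2}E^2+x^{5/6}E.\qedhere
\]
\end{proof}

\subsection{The case of Eisenstein series}
We use the variables $z_1:=s-1+it$ and $z_2:=s-1-it$, in the region $|\Re z_1|,|\Re z_2|\leq1/100$. Put
\[
F_p:=\sum_{k\geq0}\frac{f_\alpha(p^k)\lambda_t(p^k)}{p^{ks}},\qquad F_p^+:=\sum_{k\geq0}\frac{f_\alpha(p^{k+1})\lambda_t(p^k)}{p^{ks}}.
\]
For $\Re z_1,\Re z_2>0$ we have $\prod_pF_p=\zeta(1+z_1)^\alpha\zeta(1+z_2)^\alpha G(z_1,z_2)$. Here $G$ is holomorphic and bounded in the whole region, and $G(0,0)\gg1$ for real $\alpha$. For $p>P_0$, the function
\begin{align*}
\kappa_p(z_1,z_2)&:=\frac p{(p+1)(1-\theta_t(p)^2)}\bigg(\frac{F_p^+}{F_p}-\frac p{p+1}(p^{z_1}+p^{z_2})\bigg)\\
&\phantom{:}=\alpha-p^{z_1}-p^{z_2}+O(p^{-1/2})
\end{align*}
is holomorphic, and $|\kappa_p(0,0)|\geq1/2$ for $\alpha\in\DD$. Write $\kappa_\alpha(m):=\prod_{p|m}\kappa_p(0,0)$, which is real for real $\alpha$.

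\begin{lem}\label{eis}
Let $N^{1/3}\leq Q\leq N$. Let $d=p_*d_0$ be squarefree with all prime factors larger than $P_0$, where $p_*$ is prime. Suppose that
\[
N^{\eta/2}\leq p_*\leq Q,\qquad d_0,h\leq N^{3\eta},\qquad dh\leq\sqrt N,\qquad Y:=\frac{hN}{dQ^2}\in[1/2,1].
\]
Then, uniformly for $\alpha\in\DD$,
\begin{multline*}
\frac{c_0\sqrt d}{\nu(d)}\int_{\mathbb R}\frac{\lambda_t(h)}{|\zeta(1+2it)|^2}\sum_{n\leq N}f_\alpha(n)\Lambda_{t,d}(n)W\Big(t,\frac{Yn}N\Big)dt\\
=M_\alpha(d,h)+O\bigg(\frac{C^{\omega(d)}\tau(h)N}{d\LL^A}\bigg),
\end{multline*}
where $M_\alpha(d,h)$ is holomorphic in $\alpha$ and $M_1(d,h)=0$. For real $\beta$ with $0<|\beta|\leq1/3$,
\[
M_\alpha(d,h)=-\beta N\LL^{2\beta-2}\frac{\kappa_\alpha(d_0)\tau(h)}d\,m(d,h),\qquad\text{with }\Re m(d,h)\gg1.
\]
\end{lem}
\begin{proof}
For real $t$ we have $|\Lambda_{t,d}(n)|\leq C^{\omega(d)}d^{-1/2}\sum_{k|(d,n)}k\tau(n/k)$. By Cauchy--Schwarz, inserting $\psi(n/N)$ therefore costs $O(C^{\omega(d)}\tau(h)N\Delta^{1/2}\LL^{O(1)}/d)$. By \eqref{W},
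\[
\Phi(t,s):=\int_0^1\psi(y)W(t,Yy)y^{s-1}dy\ll(1+|t|)^{-A}(1+\Delta|s|)^{-A}
\]
is holomorphic in our region, and $\Phi(0,1)\gg1$. At a prime $p|d$, the Euler factor of $\sum_nf_\alpha(n)\Lambda_{t,d}(n)n^{-s}$ is
\[
\frac{p^{1/2-s}F_p^+-\theta_t(p)F_p}{1-\theta_t(p)^2}=\frac{p+1}p\,p^{1/2-s}\kappa_pF_p.
\]
By Mellin inversion, the smoothed expression equals
\begin{equation}\label{double}
\frac{\pi c_0}{(2\pi i)^2}\iint\frac{\zeta(1+z_1)^\alpha\zeta(1+z_2)^\alpha\,G\,\Phi(t,s)}{\zeta(1+z_1-z_2)\zeta(1+z_2-z_1)}\Big(\frac Nd\Big)^s\lambda_t(h)\prod_{p|d}\kappa_p\ dz_1dz_2,
\end{equation}
taken over the lines $\Re z_1=\Re z_2=1/\LL$.

We truncate both lines at height $\Delta^{-2}$ and move them to $\Re z_i=-\sigma_0$, keeping a detour $\HH$ around $0$. For $-\sigma_0\leq\Re z_i\leq1/\LL$ we have $|\kappa_p|\leq C$ for $p|d$. Since $dh\leq\sqrt N$, we also have $(N/d)^{s-1}\lambda_t(h)\ll\tau(h)N^{\Re(z_1+z_2)/4}$. So the parts with some $\Re z_i=-\sigma_0$ go into the error term. The parts with some $|\Im z_i|\geq\Delta^{-2}$ do too, by the decay of $\Phi$.

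Define $M_\alpha(d,h)$ as \eqref{double} taken over $\HH\times\HH$. At $\alpha=1$ the integrand is $(z_1-z_2)^2/(z_1z_2)$ times a holomorphic function. Its double residue vanishes, so $M_1(d,h)=0$.

On $\HH\times\HH$, put $Z:=\LL(|z_1|+|z_2|)\geq2$. Note that $(N/d)^{s-1}=Q^{z_1+z_2}(Y/h)^{(z_1+z_2)/2}$, and that $\kappa_p(z_1,z_2)/\kappa_p(0,0)=1+O(Z(\log p)/\LL)$. As $d_0,h\leq N^{3\eta}$, the integrand is
\begin{multline*}
\frac Nd\kappa_\alpha(d_0)\tau(h)\frac{(z_1-z_2)^2Q^{z_1+z_2}}{z_1^\alpha z_2^\alpha}\\
\times\Big(G(0,0)\Phi(0,1)(p_*^{z_1}+p_*^{z_2}-\alpha)+O\big(\eta Ze^{O(\eta Z)}\big)\Big).
\end{multline*}
Over the full Hankel contours we have
\begin{align*}
I(x_1,x_2)&:=\frac1{(2\pi i)^2}\iint\frac{(z_1-z_2)^2e^{x_1z_1+x_2z_2}}{z_1^\alpha z_2^\alpha}dz_1dz_2=(\partial_{x_1}-\partial_{x_2})^2\frac{(x_1x_2)^\beta}{\Gamma(\alpha)^2}\\
&\phantom{:}=-\frac{\beta(x_1x_2)^\beta}{\Gamma(\alpha)^2}\Big((1-\beta)(x_1^{-2}+x_2^{-2})+\frac{2\beta}{x_1x_2}\Big).
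\end{align*}
Put $x:=\log Q$ and $u:=1+(\log p_*)/x\in[1,2]$. Then $2I(ux,x)-\alpha I(x,x)=-2\beta x^{2\beta-2}J(u)/\Gamma(\alpha)^2$, where
\[
J(u):=(1-\beta)(u^\beta+u^{\beta-2})+2\beta u^{\beta-1}-1-\beta.
\]
To integrate the error term we use $Q^{z_1+z_2}\ll e^{-Z/3}$. We obtain
\[
M_\alpha(d,h)=-\pi c_0\frac Nd\kappa_\alpha(d_0)\tau(h)x^{2\beta-2}\bigg(\frac{2\beta G(0,0)\Phi(0,1)J(u)}{\Gamma(\alpha)^2}+O(\eta)\bigg).
\]
The term $O(\eta)$ is holomorphic on $\DD$ and vanishes at $\alpha=1$. By Schwarz's lemma it is $O(\eta|\beta|)$.

It remains to bound $J$ from below for real $|\beta|\leq1/3$. On $[1,2]$ we have
\[
J'(u)=(1-\beta)u^{\beta-3}\big(\beta(u-1)^2-2\big)<0.
\]
Hence $J(u)\geq J(2)=2^\beta(5-\beta)/4-1-\beta\geq1/10$, using $2^\beta\geq1+\beta\log2$. The lemma follows, as $\eta$ is small.
\end{proof}

\subsection{The case of Ramanujan sums}
The next lemma is a uniform version of computations in \cite{M1} and \cite[\S5]{M2}. Put
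\[
\varrho_p(z):=\alpha p^{-z}-1\quad(\varpi=\Omega),\qquad\varrho_p(z):=\frac{\alpha p}{p^{1+z}+\beta}-1\quad(\varpi=\omega),
\]
and $\varrho(m):=\prod_{p|m}\varrho_p(0)$. In the two cases $\varrho_p(0)$ equals $\beta$ and $\beta(p-1)/(p+\beta)$ respectively.

\begin{lem}\label{ram}
Let $\beta$ be real with $0<|\beta|\leq1/3$. Let $r=p_*r_0$ be squarefree, with $p_*$ prime, $P_0<p_*\leq N^{1/2-\eta/8}$ and $r_0\leq p_*^{\eta|\beta|/8}$. Then, for $y\leq N$,
\[
\sum_{n\leq y}g_\alpha(n)c_r(n)=y\,m_r(y)+O(C^{\omega(r)}N\LL^{-A}),\qquad\text{with }|m_r(y)|\asymp|\varrho(r_0)|.
\]
\end{lem}
\begin{proof}
We may assume $y\geq N^{1-\eta/4}$, since otherwise the error term dominates. For $\alpha\in\DD$, comparing Euler products gives
\[
\sum_n\frac{f_\alpha(n)c_r(n)}{n^{1+z}}=\zeta(1+z)^\alpha G_1(z)\prod_{p|r}\varrho_p(z).
\]
Here $G_1$ is holomorphic and bounded for $\Re z\geq-1/100$, and $G_1(0)\gg1$ for real $\alpha$. As $y/r\geq N^{1/3}$, smoothing and moving the contour as in the previous proof gives
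\[
\sum_{n\leq y}f_\alpha(n)c_r(n)=yM(\alpha)+O(C^{\omega(r)}N\LL^{-A-1}),
\]
where
\[
M(\alpha):=\frac1{2\pi i}\int_\HH\zeta(1+z)^\alpha G_1(z)\prod_{p|r}\varrho_p(z)\frac{y^z\,dz}{1+z}.
\]
We have $M(1)=0$. By Lemma \ref{transfer}, it suffices to show that $|M(\alpha)|\asymp|\beta\varrho(r_0)|\LL^\beta$ for the given real $\alpha$.

Write the integrand as $\varrho(r_0)z^{-\alpha}y^z\varrho_{p_*}(z)\Psi(z)$, so that $\Psi(0)=G_1(0)$. For $0\leq\sigma\leq\sigma_0$ we have $|\varrho_p(-\sigma)/\varrho_p(0)-1|\leq p^{C\sigma/|\beta|}-1$. The bound on $r_0$ then gives
\[
\Psi(-\sigma)-\Psi(0)\ll\eta\LL\sigma e^{O(\eta\LL\sigma)}.
\]
In the contribution of $\Psi(z)-\Psi(0)$ we may shrink the circle to a point, as $\alpha<2$. The two sides of the cut combine to give a factor $\sin\pi\alpha$, so this contribution is $O(\eta|\beta\varrho(r_0)|\LL^\beta)$.

In the remaining part we use $\varrho_{p_*}(z)=\alpha p_*^{-z}-1+O(P_0^{-1/2}|\beta|)$ and Hankel's formula. The tails of the contour again carry the factor $\sin\pi\alpha$. Thus
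\[
\frac{M(\alpha)}{\varrho(r_0)(\log y)^\beta}=\frac{G_1(0)}{\Gamma(\alpha)}\bigg(\alpha\Big(1-\frac{\log p_*}{\log y}\Big)^\beta-1\bigg)+O\big((\eta+P_0^{-1/2})|\beta|\big).
\]
Since $p_*\leq\sqrt y$ and $(\log\alpha)/\beta\geq3\log(4/3)>\log2$, the main term has size $\asymp|\beta|$.
\end{proof}

\section{Proof of Proposition \ref{propA}}
By continuity we may assume $\beta\neq0$.

\subsection{Small values of $Q$}
Let $N^{1/3+\delta}\leq Q\leq N^{1/2+\eta/4}$, so that $\JJ\asymp\LL^{\beta^2}$. Put $X:=N/Q^2$ and $D_0:=N^{\eta^2}$, and note that $N^{-\eta/2}\leq X\leq N^{1/3-2\delta}$. Let $\mathcal D$ be the set of $d=p_*d_0$ where $p_*$ is a prime with
\[
XN^\eta<p_*\leq XN^{2\eta},
\]
and $d_0\leq D_0$ is squarefree with all prime factors larger than $P_0$. In particular $D_0<N^{\eta/2}<p_*\leq N^{1/3-\delta}$. For $d\in\mathcal D$ define the real numbers
\[
b(d,h):=\frac{\kappa_\alpha(d_0)\tau(h)}d\,w\Big(\frac{hX}d\Big)\one_{(h,d)=1},\qquad B:=\sum_{d,h}b(d,h)^2.
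\]
On the support of $b$ we have $N^\eta/2\leq h\leq N^{3\eta}$, and the hypotheses of Lemma \ref{eis} hold. Our test function and linear functional are
\begin{align*}
\cG_q(a)&:=\sum_{\substack{d\in\mathcal D\\(d,q)=1}}\sum_hb(d,h)e\Big(-\frac{h\overline{da}}q\Big),\\
\cA(F)&:=\sum_q\frac{w(q/Q)}q\sum_{\substack{a\bmod q\\(a,q)=1}}\big(\cS_F(a/q)-\cS_F^\flat(q)\big)\cG_q(a).
\end{align*}

\subsubsection{The norm of the test function}
For two pairs in the support of $b$ we have $hd'\leq XN^{6\eta}<Q/2$. So for $q\geq Q/2$ the congruence $hd'\equiv h'd\pmod q$ is an equality, and coprimality gives $(d,h)=(d',h')$. Extending the sum over $\bar a$ to all residues, we get $\sum_{(a,q)=1}|\cG_q(a)|^2\leq qB$. By \eqref{hs} and Cauchy--Schwarz,
\begin{equation}\label{cs}
|\cA(F)|^2\leq QB\,V(F).
\end{equation}

The Dirichlet series of $\tau(h)^2\one_{(h,d)=1}$ is $\zeta(s)^4\zeta(2s)^{-1}\prod_{p|d}(1-p^{-s})^3(1+p^{-s})^{-1}$. The first three logarithmic derivatives of the finite product at $s=1$ are $\ll(\log\LL)^3$. Moving the contour to $\Re s=3/4$, we find
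\[
\sum_{(h,d)=1}\tau(h)^2w(hX/d)^2\gg\frac dX\Big(\frac{\varphi(d)}d\Big)^4\LL^3.
\]
Now $\sum1/p_*\gg1$ and $\kappa_\alpha(p)^2=(1-\beta)^2+O(p^{-1/2})$. Hence \eqref{lowermult} gives
\begin{equation}\label{B}
B\gg X^{-1}\LL^{3+(1-\beta)^2}.
\end{equation}

\subsubsection{The correlation}
We keep the coefficients $b(d,h)$ fixed, and claim that, uniformly for $\alpha'\in\DD$,
\begin{equation}\label{corr}
\cA(f_{\alpha'})=\sum_{d,h}b(d,h)M_{\alpha'}(d,h)+O(Q^2\LL^{-10}).
\end{equation}
Write $f=f_{\alpha'}$. We have $\sum_{d,h}|b(d,h)|\ll N^{3\eta}$ and $|c_q(h)|\leq h$, so $\sum_{(a,q)=1}\cG_q(a)\ll N^{6\eta}$. By \eqref{flat}, the terms $\cS_f^\flat(q)$ contribute $\ll N^{1+7\eta}/Q\ll Q^2N^{-\delta}$. The rest of $\cA(f)$ is
\[
\sum_{d,h}b(d,h)\sum_{n\leq N}f(n)\sum_{(q,d)=1}\frac{w(q/Q)}qS(n\bar d,-h;q),
\]
to which we apply Lemma \ref{kuz}. By Lemma \ref{eis}, the Eisenstein series give the right-hand side of \eqref{corr}, because
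\[
\sum_{d,h}|b(d,h)|\frac{C^{\omega(d)}\tau(h)N}d\ll\frac NX\LL^{O(1)}=Q^2\LL^{O(1)}.
\]
The cusp forms contribute
\[
\sum_{d\in\mathcal D}\frac{\kappa_\alpha(d_0)}{\sqrt d\,\nu(d)}\sum_{j:\ \ell_j|d}\gamma_j\sum_{(h,d)=1}\tau(h)\lambda_j(h)w\Big(\frac{hX}d\Big)\sum_{n\leq N}f(n)\Lambda_{j,d/\ell_j}(n)W\Big(t_j,\frac{hXn}{dN}\Big).
\]
We split the range of $t_j$ dyadically. By \eqref{W}, fixed powers of $1+|t_j|$ are harmless, and we omit them. Factors $N^\eps$ are absorbed in $D_0^{O(1)}$.

\emph{Forms with $p_*|\ell_j$.} Here $d/\ell_j$ divides $d_0$. So $\Lambda_{j,d/\ell_j}(n)$ is a combination of the functions $\lambda_j(n/k)\one_{k|n}$, for $k|d_0$, with coefficients $O(D_0)$. Fix $d_0$, $\ell_j/p_*$ and $k$, and restrict to $P<p_*\leq2P$. Each $j$ now occurs at most once, and $\ell_j\leq2PD_0$. The function $m\mapsto f(km)/f(k)$ satisfies the hypotheses of Lemma \ref{decomp}.

We remove $W$ by partial summation in $n$. The loss $(N/n)^{1/8}$ in \eqref{W} does not matter, since every exponent of $x$ in Lemma \ref{mvt} is at least $1/2$. By \eqref{ihl}, $\sum_{h\leq d/X}\tau(h)|\lambda_j(h)|\ll N^\eps d/X$. Lemma \ref{mvt} therefore bounds these terms by
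\[
\frac{D_0^{O(1)}}{X\sqrt P}\big(N+N^{5/6}P+N^{1/2}P^2\big)\ll Q^2D_0^{O(1)}\big(N^{-\eta/4}+N^{-\delta/2}\big),
\]
since $N^{\eta/2}\ll P\leq N^{1/3-\delta}$.

\emph{Forms with $\ell_j|d_0$.} Here the saving comes from the smooth sum over $h$. Its Dirichlet series is $L(s,u_j)^2/\zeta(2s)$ with the Euler factors at $p|d$ removed. We move the contour to $\Re s=3/4$ and use the convexity bound and \eqref{W}. For each $n$, the sum over $h$ is then
\[
\ll D_0^{O(1)}(d/X)^{3/4}(N/n)^{1/8}\ll D_0^{O(1)}N^{-\eta/4}(d/X)(N/n)^{1/8}.
\]
By the definition of $\Lambda$, Cauchy--Schwarz and \eqref{ihl},
\[
\sum_{n\leq N}|f(n)\Lambda_{j,d/\ell_j}(n)|(N/n)^{1/8}\ll D_0^{O(1)}N\frac{1+|\lambda_j(p_*)|}{\sqrt{p_*}}.
\]
Also $\sum_{p_*}(1+|\lambda_j(p_*)|)/p_*\ll N^\eps$ by \eqref{ihl}, and there are $D_0^{O(1)}$ choices of $d_0$ and $j$. So these terms are $\ll Q^2D_0^{O(1)}N^{-\eta/4}$.

As $D_0=N^{\eta^2}$ and $\eta$ is small, both contributions are $O(Q^2N^{-\eta/5})$. This proves \eqref{corr}.

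\subsubsection{Conclusion}
We apply Lemma \ref{transfer} to \eqref{corr} and evaluate at $\alpha'=\alpha$. Since $0\leq w\leq1$, we have $b(d,h)\kappa_\alpha(d_0)\tau(h)/d\geq b(d,h)^2$. The last part of Lemma \ref{eis} shows that the main term has absolute value $\gg N\LL^{\beta-2}B$. By \eqref{B} this is $\gg Q^2$, so it dominates the error $O(Q^2\LL^{-9})$. Now \eqref{cs} and \eqref{B} give
\[
V(g_\alpha)\gg\frac{N^2\LL^{2\beta-4}B}Q\gg QN\LL^{2\beta-1+(1-\beta)^2}=QN\LL^{\beta^2},
\]
as required.

\subsection{Large values of $Q$}
Let $N^{1/2+\eta/4}\leq Q\leq N$. Here we follow the minor arc strategy of \cite{HS,M1,M2}. From $|c_r(n)|\leq\sum_{k|(r,n)}k$ we get $\cS^\flat_{g_\alpha}(r)\ll N\LL^{O(1)}\tau(r)(7/5)^{\Omega(r)}/r$. The error term in Proposition \ref{minor} is therefore $\ll N^2\LL^{O(1)}/Q_0$. It is $o(QN)$ if we choose $Q_0:=N\LL^C/Q$ with $C$ large.

Let $c>0$ be a small constant and $C_1:=\max(2K/c,P_0)$. Let $r=p_*r_0$ run over the integers in Lemma \ref{ram} with $p_*>C_1N/Q$. Then $p_*$ is the largest prime factor of $r$, and $r\leq N^{1/2-\eta/10}$. The arcs
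\[
\{a/r+\xi:\ c/(2N)\leq\xi\leq c/N\},\qquad(a,r)=1,
\]
are disjoint. They lie in $\mathfrak m$, because $K/(rQ)<c/(2N)$, and because $1/(qr)>K/(qQ)+1/N$ for all $q\leq KQ_0$. For such $\xi$, Cauchy--Schwarz, partial summation and Lemma \ref{ram} give
\begin{align*}
\sum_{(a,r)=1}|\cS_{g_\alpha}(a/r+\xi)|^2&\geq\frac1r\bigg|\sum_{n\leq N}g_\alpha(n)c_r(n)e(n\xi)\bigg|^2\\
&\geq\frac{N^2}r\big(c'\varrho(r_0)^2-O(C^{\omega(r)}\LL^{-A})\big)
\end{align*}
for some constant $c'>0$, provided $c$ is small enough. For large $A$, the errors contribute $o(N)$ to the integral over $\mathfrak m$. By \eqref{lowermult}, for fixed $p_*$,
\[
\sum_{r_0}\frac{\varrho(r_0)^2}{r_0}\gg\Big(\frac{\eta|\beta|}8\log p_*\Big)^{\beta^2}\gg(\log p_*)^{\beta^2}.
\]
Summing over $p_*$ with Chebyshev's estimates, we obtain
\[
\int_{\mathfrak m}|\cS_{g_\alpha}(\theta)|^2d\theta\gg N\int_{\log(C_1N/Q)}^{(1/2-\eta/8)\LL}t^{\beta^2-1}dt.
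\]
The last integral is $\gg\LL^{\beta^2}$ and differs from $\JJ$ by $O(\LL^{\beta^2})$. Hence it is $\gg\JJ$, and Proposition \ref{minor} completes the proof.\qed

\section{Proof of Proposition \ref{propB}}
Put $F:=1+\beta g_\alpha=\LL^{-\beta}f_\alpha$. As in \cite[\S6]{M2}, we use the fractions $1/q$. Let $w_q$ be bounded weights supported on $[Q/2,Q]$. By \eqref{hs} and Cauchy--Schwarz,
\[
\Big|\sum_qw_q\big(\cS_F(1/q)-\cS^\flat_F(q)\big)\Big|^2\ll Q^2V(F).
\]
For $q>1$ we have $|\cS^\flat_1(q)|\leq\varphi(q)^{-1}\sum_{k|q}k\ll N^\eps$. By \eqref{flat} and the hypothesis on $\beta$, the terms $\cS_F^\flat(q)$ contribute $\ll QN^\eps+(C_0Q)^{1/2}N^{1/2+\eps}=o(Q^2)$. It therefore suffices to find weights with
\begin{equation}\label{goalB}
\Big|\sum_qw_q\cS_F(1/q)\Big|\gg Q^2.
\end{equation}

\subsection{Large values of $Q$}
Let $Q\geq N^{3/5}$ and take $w_q:=w(q/Q)$. The function $k(y):=\int w(u)e(y/u)du$ is a Schwartz function. As $N/Q^2\leq N^{-1/5}$, Poisson summation gives $\sum_qw_qe(n/q)=Qk(n/Q)+O(1)$ for $n\leq N$. By \cite[Ch. II.6]{T}, we have $\sum_{n\leq y}f_\alpha(n)\sim c_\alpha y(\log y)^\beta$ uniformly in $\alpha$, with $c_\alpha\asymp1$. Partial summation gives
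\[
\sum_qw_q\cS_F(1/q)=c_\alpha Q^2\Big(\frac{\log Q}\LL\Big)^\beta\bigg(\int_0^{N/Q}k(y)dy+o(1)\bigg).
\]
Finally,
\[
\Im\int_0^Yk(y)dy=\frac1{2\pi}\int uw(u)\big(1-\cos(2\pi Y/u)\big)du
\]
is continuous and positive for $Y\geq1$, with a positive limit as $Y\to\infty$. This proves \eqref{goalB}.

\subsection{Small values of $Q$}
Let $N^{1/3+\delta}\leq Q<N^{3/5}$. We now need weights that factorize. Put $J:=\lceil1/\delta\rceil$, so that $Q^{2-3/J}\geq N^{2/3}$, and take
\[
w_q:=w(q/Q)\,\#\big\{(p_1,\dots,p_J,m):\ q=p_1\cdots p_Jm,\ Q^{1/(J+2)}<p_i\leq Q^{1/(J+1)}\big\}.
\]
Then $0\leq w_q\leq(J+2)^J$ and $\sum_qw_q\gg Q$. The free variable $m$ has size $M\gg Q^{1/(J+1)}$. Van der Corput's derivative tests (see \cite[Ch. 8]{IK}) give a constant $\vartheta=\vartheta(\delta)>0$ such that
\begin{equation}\label{vdc}
\Big|\sum_{m\in I}m^{it}\Big|+\Big|\sum_{m\in I}e(tM/m)\Big|\ll MN^{-\vartheta}\qquad(N^{1/10}\ll|t|\ll N),
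\end{equation}
for every interval $I$ with endpoints $\asymp M$. We may assume $\vartheta\leq\delta/2\leq1/10$.

We have $\cS_1(1/q)=\frac q{2\pi i}(e(N/q)-1)+O(1)$. By \eqref{vdc} and partial summation, the terms $e(N/q)$ contribute $o(Q^2)$. Hence $|\sum_qw_q\cS_1(1/q)|\gg Q^2$. Recall that $|\beta|\leq(C_0Q/N)^{1/2}$. By Lemma \ref{transfer} and dyadic subdivision, \eqref{goalB} will follow from the bound
\begin{equation}\label{saving}
\sum_qw_q\sum_{x/2<n\leq x}f_{\alpha'}(n)e(n/q)\ll Q^{3/2}N^{1/2-\vartheta+\eps}\qquad(\alpha'\in\DD,\ x\leq N).
\end{equation}
This is trivial for $x\leq Q^{1/2}N^{2/5}$. We may thus assume $T:=x/Q\geq N^{1/10}$, and we apply Lemma \ref{decomp}. The term $F_0$ contributes $\ll QN^{2/3+\eps}$. The term $F_{\rm I}$ contributes $\ll Q^2\sum_{k\leq U}|a(k)|/k\ll Q^2N^\eps$, since $U<q/2$. Both are acceptable.

It remains to bound
\[
\sum_qw_q\sum_{k,l}a_1(k)a_2(l)e(kl/q).
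\]
Restrict each $p_i$ to a dyadic interval $(P_i,2P_i]$. Put $Q':=P_1\cdots P_J\gg Q^{1-2/J}$, so that $m\asymp M:=Q/Q'$. The ratio $y=kl/q$ has size $\asymp T$. For such $y$, Mellin inversion with a smooth cutoff gives $e(y)=\int\Psi(t)y^{it}dt$. The second derivative test shows that $\Psi(t)\ll T^{-1/2}$ for $t\asymp T$, and integration by parts shows that $\Psi(t)\ll(T+|t|)^{-A}$ elsewhere. We also separate the variables in $w(q/Q)$ by Mellin inversion. Up to negligible errors, the sum is then
\[
\ll T^{-1/2}\sup_{|t'|\leq N^\eps}\int_{t\asymp T}\Big|\sum_ka_1(k)k^{it}\sum_la_2(l)l^{it}\prod_{i=1}^J\Big(\sum_{p_i}p_i^{i(t+t')}\Big)\sum_{m\asymp M}m^{i(t+t')}\Big|dt.
\]
We bound the sum over $m$ by \eqref{vdc}.

The other factors can be grouped into two Dirichlet polynomials, each of length $\gg T$. Indeed $K_1Q'$ and $K_2Q'$ are $\gg x^{1/3}Q^{1-2/J}$, and so both exceed $T$. Let $j\geq0$ be minimal with $K_1P_1\cdots P_j\geq T$. If $j=0$ we are done. Otherwise
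\[
K_2P_{j+1}\cdots P_J\gg\frac{xQ'}{TQ^{1/J}}\gg Q^{2-3/J}\geq T.
\]
The product of the two lengths is $\asymp xQ'$. The product of the two $\ell^2$-norms of the coefficients is $\ll N^\eps(xQ')^{1/2}$. By Cauchy--Schwarz and the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK}, the sum is
\[
\ll T^{-1/2}MN^{-\vartheta+\eps}xQ'=x^{1/2}Q^{3/2}N^{-\vartheta+\eps}.
\]
This proves \eqref{saving}, and hence the proposition.\qed

\section{Deduction of Theorems \ref{main} and \ref{additive}}
We have $V(f_\alpha)=\LL^{2\beta}V(1+\beta g_\alpha)$ and $\beta^2\JJ=(\log N)^{\beta^2}-(\log(2N/Q))^{\beta^2}$. So Theorem \ref{main} asserts that
\begin{equation}\label{final}
V(1+\beta g_\alpha)\gg\beta^2QN\JJ+Q^2.
\end{equation}
Let $C_2$ be large in terms of $\delta$. If $\beta^2N\JJ\geq C_2Q$, the triangle inequality and Proposition \ref{propA} give
\[
V(1+\beta g_\alpha)^{1/2}\geq|\beta|V(g_\alpha)^{1/2}-Q\gg(\beta^2QN\JJ)^{1/2},
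\]
and \eqref{final} follows. Otherwise the right-hand side of \eqref{final} is $O(Q^2)$. Also $\beta^2N\ll Q$, because $\JJ\gg1$, so Proposition \ref{propB} gives \eqref{final}.

Corollary \ref{maincor} is the case $\beta=1/R$. There $\LL^{2\beta}\asymp1$ and $\JJ\asymp\log(\log N/\log(2N/Q))$.

Finally, $\varpi=g_1+\log\LL$, so $V(\varpi)^{1/2}\geq V(g_1)^{1/2}-Q\log\LL$. For $Q\leq N/\LL$ the last term is $o(\sqrt{QN})$. Theorem \ref{additive} follows from Proposition \ref{propA} with $\beta=0$.\qed

\begin{thebibliography}{99}
\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. 25 (2015).
\bibitem{CLM} V. Chandee, X. Li and M. B. Milinovich, \emph{One-level densities of large even and odd orthogonal families of automorphic $L$-functions}, arXiv:2605.17012.
\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).
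\bibitem{DPR} S. Drappeau, K. Pratt and M. Radziwi\l\l, \emph{One-level density estimates for Dirichlet $L$-functions with extended support}, Algebra Number Theory 17 (2023).
\bibitem{H} A. J. Harper, \emph{Simple Barban--Davenport--Halberstam type asymptotics for general sequences}, arXiv:2412.19644.
\bibitem{HS} A. J. Harper and K. Soundararajan, \emph{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. 68 (2017); arXiv:1602.01984.
\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. 140 (1994).
\bibitem{I} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56 (1990).
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003).
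\bibitem{KY} E. M. K\i ral and M. P. Young, \emph{Kloosterman sums and Fourier coefficients of Eisenstein series}, Ramanujan J. 49 (2019); arXiv:1710.00914.
\bibitem{M1} D. Mastrostefano, \emph{A lower bound for the variance of generalized divisor functions in arithmetic progressions}, arXiv:2004.05602.
\bibitem{M2} D. Mastrostefano, \emph{A lower bound for the variance in arithmetic progressions of some multiplicative functions close to $1$}, arXiv:2102.10589.
\bibitem{PT} A. Pascadi and J. Thorner, \emph{Large sieves for $\mathrm{GL}_n$ and applications}, arXiv:2508.14888.
\bibitem{T} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.
\bibitem{Y2} M. P. Young, \emph{Explicit calculations with Eisenstein series}, J. Number Theory 199 (2019); arXiv:1710.03624.
\bibitem{Y} M. P. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, Acta Arith. (2024); arXiv:2208.03358.
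\end{thebibliography}
\end{document}
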